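\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}

\begin{document}

\title[Sums of nearly affine Cantor sets]{A Short Proof of the Gorodetski--Northrup Theorem on Sums of Nearly Affine Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 28A80, 28A78, 37D99}

\keywords{Cantor sets, arithmetic sums, Hausdorff dimension, transversality}

\begin{abstract}
Gorodetski and Northrup showed that if $K\subset\R$ is compact and $\{C_\lambda\}$ is a family of nearly affine Cantor sets with decreasing contraction rates and $\dim_H K+\dim_H C_\lambda>1$, then $K+C_\lambda$ has positive Lebesgue measure for almost every $\lambda$. We give a short proof whose only non-elementary ingredient is Frostman's Lemma. Inside a small piece of $C_\lambda$ all distances decrease with $\lambda$ at a definite rate, and this alone allows one to argue as in Marstrand's projection theorem.
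\end{abstract}

\maketitle

\section{Introduction and Main results}\label{sec:intro}

The study of homoclinic bifurcations led Palis to conjecture that a typical sum of two dynamically defined Cantor sets is either a null set or has non-empty interior, see \cite{PaTa}. Moreira and Yoccoz \cite{MY} proved this for generic non-linear Cantor sets. Their theorem does not apply to affine Cantor sets or to a prescribed finite-parameter family. In those settings one first asks whether the sum typically has positive measure when the dimensions add up to more than one.

Throughout, a \emph{dynamically defined Cantor set} is the non-empty compact set $C=\bigcup_{i=1}^m f_i(C)$ generated by $m\ge2$ smooth injective contractions $f_i$ of $I=[0,1]$ into itself, where the pieces $f_i(C)$ are required to be pairwise disjoint. This is the case, for instance, if the intervals $f_i(I)$ are disjoint. The set is \emph{affine} if all the $f_i$ are affine, and \emph{homogeneous} if they also have a common slope.

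Solomyak \cite{So97} answered the question above for almost every pair of middle-$\alpha$ Cantor sets. Peres and Solomyak \cite{PeSo} treated the sum of an arbitrary compact set and a homogeneous Cantor set parameterized by its slope. Gorodetski and Northrup \cite{GN} then allowed unequal slopes and a small non-linearity. The purpose of this note is to give a simpler proof of their result, which reads as follows.

\begin{Theorem}[Gorodetski--Northrup]\label{t.main}
Let $J\subseteq\R$ be an interval, and for $\lambda\in J$ let $C_\lambda$ be the dynamically defined Cantor set generated by the contractions
$$
f_{i,\lambda}(x)=c_i(\lambda)x+b_i(\lambda)+g_i(x,\lambda),\qquad i=1,\dots,m.
$$
Assume that
\begin{enumerate}
\item[(i)] $c_i$ and $b_i$ are $C^1$ functions of $\lambda$;
\item[(ii)] $\frac{d}{d\lambda}|c_i|\le-\delta$ on $J$ for some $\delta>0$;
\item[(iii)] each $g_i$ is $C^2$, with $C^2$-norm sufficiently small in terms of the functions $\{c_j\}$, $\{b_j\}$.
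\end{enumerate}
If $K\subset\R$ is compact and $\dim_H K+\dim_H C_\lambda>1$ for all $\lambda\in J$, then $\Leb(K+C_\lambda)>0$ for a.e.\ $\lambda\in J$.
\end{Theorem}

\begin{Remark}\label{r.small}
As in \cite{GN}, the affine parts are understood to be non-degenerate contractions, $0<|c_i|<1$. Assumption \textup{(iii)} is needed only for the explicit inequalities \eqref{e.small} below, which do not involve $K$. One threshold for the $C^2$-norm serves for all of $J$ if $J$ is compact, or more generally if the $|c_i|$ stay away from $0$ and $1$ and the $c_i',b_i'$ are bounded. Otherwise the threshold is chosen locally in $\lambda$, as it is in the proof in \cite{GN}.
\end{Remark}

\begin{Remark}
For compact $J$ the proof gives the stronger conclusion
$$
\int_J\frac{d\lambda}{\Leb(K+C_\lambda)}<\infty.
$$
\end{Remark}

Let us recall the application to affine Cantor sets given in \cite{GN}. Take $g_i=0$, apply Theorem~\ref{t.main} along the rays $\lambda\mapsto e^{-\lambda}c$ in the space of slopes $c=(c_1,\dots,c_m)$, and use Fubini's theorem in polar coordinates. This yields the following.

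\begin{Corollary}\label{c.1}
Let $U\subset\big((-1,0)\cup(0,1)\big)^m$ be open, and for $c\in U$ let $K_c$ be the affine Cantor set generated by the maps $x\mapsto c_ix+b_i(c)$, where $b_i\in C^1(U)$. If $K$ is compact and $\dim_H K+\dim_H K_c>1$ on $U$, then $\Leb(K+K_c)>0$ for a.e.\ $c\in U$.
\end{Corollary}

In particular, $K$ may itself be affine and the $b_i$ may be constant. So for almost all slopes and translations, two affine Cantor sets whose dimensions add up to more than one have a sum of positive measure.

The proof of Theorem~\ref{t.main} in \cite{GN} verifies a criterion of Damanik, Gorodetski and Solomyak \cite{DGS} for absolute continuity of convolutions. It uses a measure of maximal dimension, H\"older estimates for the conjugacies between the sets $C_\lambda$, bounded distortion, and the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov. Damanik and Gorodetski \cite{DG} later removed the smallness assumption for $C^2$ families with $\frac{d}{d\lambda}\dim_H C_\lambda\ne0$, again by means of \cite{DGS} and the same ergodic tools; we do not reprove their result. More recently, Algom, Rodriguez Hertz and Wang \cite{ARW} proved absolute continuity of individual convolutions, when one factor comes from a system that is not conjugate to a linear one and the other is self-conformal or Ahlfors regular. That theorem does not cover affine $C_\lambda$ or arbitrary $K$.

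Our proof needs none of these tools. In \cite{DGS, GN} the distance between two points of $C_\lambda$ and its derivative in $\lambda$ are compared with two different exponentials of the length of the common symbolic prefix, and ergodic theory is used to make the exponents nearly equal. We compare the change in the distance with \emph{the distance itself}. Inside a small piece of $C_\lambda$ every distance turns out to decrease at least as fast as $e^{-\lambda}$. All distances are then smallest at the right endpoint of the parameter interval, and a single Frostman measure chosen at that endpoint works for all parameters at once. In Section~\ref{s.shrink} we treat an arbitrary family of sets that shrinks in this way. In Section~\ref{s.proofs} we show that a piece of $C_\lambda$ is such a family.

Several ideas are borrowed. Deriving transversality from monotonicity of the contraction rates goes back to \cite{So97, PeSo}, and the restriction to a small piece appears in \cite{DGS}, whose argument follows \cite{PeSo}. Lemma~\ref{l.main} is a logarithmic, finite-difference counterpart of the derivative estimate in \cite[Section~3]{GN}. The passage from transversality to positive measure is the energy method of Kaufman \cite{Ka} and Mattila \cite{Mat90}; see \cite[Theorem~1.2]{LMS} for a general version. We include the few lines that it takes.

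\section{Sums with shrinking sets}\label{s.shrink}

We use Frostman's Lemma \cite[Theorem~8.8]{Mat95} in the following form. If $X\subset\R$ is compact and $0<s<\dim_H X$, then there are a Borel probability measure on $X$ and a constant $C$ such that every interval of length $r$ has measure at most $Cr^s$.

\begin{Proposition}\label{p.shrink}
Let $J=[\alpha,\beta]$, and let $K,A\subset\R$ be compact sets with $\dim_H K+\dim_H A>1$. Let $(\lambda,y)\mapsto h_\lambda(y)$ be a continuous map $J\times A\to\R$ such that $h_\beta$ is the identity and
\begin{equation}\label{e.shrink}
|h_{\lambda+t}(y)-h_{\lambda+t}(y')|\le e^{-t}\,|h_\lambda(y)-h_\lambda(y')|
\end{equation}
for all $y,y'\in A$ and $\alpha\le\lambda<\lambda+t\le\beta$. Then
$$
\int_J\frac{d\lambda}{\Leb(K+h_\lambda(A))}<\infty.
$$
In particular, $\Leb(K+h_\lambda(A))>0$ for a.e.\ $\lambda\in J$.
\end{Proposition}

\begin{proof}
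For $z=(x,y)\in K\times A$ set $\pi_\lambda(z)=x+h_\lambda(y)$. We claim that for all $z\ne z'$ in $K\times A$ and all $r>0$,
\begin{equation}\label{e.trans}
\Leb\{\lambda\in J:\ |\pi_\lambda(z)-\pi_\lambda(z')|\le r\}\le\frac{(4+|J|)\,r}{|z-z'|}.
\end{equation}
Write $z'=(x',y')$ and $\phi(\lambda)=|h_\lambda(y)-h_\lambda(y')|$. Suppose that $\lambda$ and $\lambda+t$, with $t>0$, both belong to the set in \eqref{e.trans}. Then $\phi(\lambda)$ and $\phi(\lambda+t)$ both lie within $r$ of $|x-x'|$, so by \eqref{e.shrink}
$$
t\,\phi(\lambda+t)\le(e^t-1)\,\phi(\lambda+t)\le\phi(\lambda)-\phi(\lambda+t)\le 2r.
$$
Also $|x-x'|\le\phi(\lambda+t)+r$ and $|y-y'|=\phi(\beta)\le\phi(\lambda+t)$. Hence
$$
t\,|z-z'|\le t\,\big(2\phi(\lambda+t)+r\big)\le(4+|J|)\,r.
$$
This bounds the diameter of the set in \eqref{e.trans}, and the claim follows.

Let $\mu$ be the product of Frostman measures on $K$ and $A$ whose exponents add up to some $s>1$. Then $\mu(B_r(z))\le Cr^s$ for all $z$ and $r$, and so
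$$
E:=\iint\frac{d\mu(z')\,d\mu(z)}{|z-z'|}=\int\!\!\int_0^\infty\frac{\mu(B_r(z))}{r^2}\,dr\,d\mu(z)\le\frac{C}{s-1}+1.
$$

Let $V_r(\lambda)$ be the Lebesgue measure of the closed $r$-neighborhood of the compact set $\pi_\lambda(K\times A)=K+h_\lambda(A)$. At most $V_r(\lambda)/r$ of the intervals $Q=[kr,(k+1)r)$, $k\in\Z$, meet this set. By the Cauchy--Schwarz inequality,
\begin{align*}
1=\Big(\sum_Q\mu(\pi_\lambda^{-1}Q)\Big)^2
&\le\frac{V_r(\lambda)}{r}\sum_Q\mu(\pi_\lambda^{-1}Q)^2\\
&\le\frac{V_r(\lambda)}{r}\,(\mu\times\mu)\{(z,z'):\ |\pi_\lambda(z)-\pi_\lambda(z')|\le r\}.
\end{align*}
Divide by $V_r(\lambda)$ and integrate over $J$; everything is measurable because $h$ is continuous. Fubini's theorem and \eqref{e.trans} give
$$
\int_J\frac{d\lambda}{V_r(\lambda)}\le(4+|J|)\,E.
$$
As $r\downarrow0$, $V_r(\lambda)$ decreases to $\Leb(K+h_\lambda(A))$, and monotone convergence finishes the proof.
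\end{proof}

\section{Proofs}\label{s.proofs}

Since $J$ is a countable union of compact intervals, we may assume that $J=[\alpha,\beta]$. Choose $\rho<1$ and $B$ such that $|c_i|<\rho$ and $|c_i'|+|b_i'|<B$ on $J$ for all $i$, and set $M=B/(1-\rho)$. These constants depend only on the affine parts. By (iii) we have, for all $i$ and everywhere on $I\times J$,
\begin{equation}\label{e.small}
\begin{gathered}
|\partial_xf_{i,\lambda}|\le\rho,\qquad |\partial_\lambda f_{i,\lambda}|\le B,\\
|\partial_xg_i|<|c_i|,\qquad |\partial_\lambda\partial_xg_i|+M\,|\partial_x^2g_i|\le\delta/2.
\end{gathered}
\end{equation}

Let $\Omega=\{1,\dots,m\}^{\Z_+}$, and let
$$
\Pi_\lambda(\omega)=\lim_{n\to\infty}f_{\omega_0,\lambda}\circ\dots\circ f_{\omega_n,\lambda}(0)
$$
be the coding map. The limit is uniform, so $\Pi_\lambda(\omega)$ is continuous in $(\lambda,\omega)$. Each $\Pi_\lambda$ is a homeomorphism of $\Omega$ onto $C_\lambda$, and
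\begin{equation}\label{e.code}
\Pi_\lambda(i\omega)=f_{i,\lambda}(\Pi_\lambda(\omega)).
\end{equation}
Put $D_\lambda(\omega,\tau)=|\Pi_\lambda(\omega)-\Pi_\lambda(\tau)|$. By compactness there is $\gamma>0$ such that $D_\lambda(\omega,\tau)\ge\gamma$ whenever $\lambda\in J$ and $\omega_0\ne\tau_0$.

\begin{Lemma}\label{l.main}
If $\omega\ne\tau$ have a longest common prefix of length $n$, and $\alpha\le\lambda<\lambda+t\le\beta$, then
$$
D_{\lambda+t}(\omega,\tau)\le e^{(2M/\gamma-n\delta/2)\,t}\,D_\lambda(\omega,\tau).
$$
\end{Lemma}

\begin{proof}
Let $\Delta=\sup_{\omega}|\Pi_{\lambda+t}(\omega)-\Pi_\lambda(\omega)|$. By \eqref{e.code} and the first line of \eqref{e.small} we have $\Delta\le\rho\Delta+Bt$, that is, $\Delta\le Mt$. We now use induction on $n$. If $n=0$, then $D_\lambda(\omega,\tau)\ge\gamma$, and
$$
D_{\lambda+t}(\omega,\tau)\le D_\lambda(\omega,\tau)+2Mt\le e^{2Mt/\gamma}D_\lambda(\omega,\tau).
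$$

For the inductive step it suffices to show that adding a common first symbol $i$ multiplies the ratio $D_{\lambda+t}/D_\lambda$ by at most $e^{-\delta t/2}$. By \eqref{e.small}, the derivative $f_{i,\lambda}'=\partial_xf_{i,\lambda}$ has the sign of $c_i$, which is constant. So \eqref{e.code} gives
\begin{equation}\label{e.ratio}
\frac{D_\lambda(i\omega,i\tau)}{D_\lambda(\omega,\tau)}=\int_0^1|f_{i,\lambda}'(x_\lambda)|\,d\theta,
\qquad x_\lambda=\theta\,\Pi_\lambda(\omega)+(1-\theta)\,\Pi_\lambda(\tau).
\end{equation}
The integrand equals $|c_i(\lambda)|\pm\partial_xg_i(x_\lambda,\lambda)$, with a fixed sign. When $\lambda$ is replaced by $\lambda+t$, the first term drops by at least $\delta t$, by (ii). The point $x_\lambda$ moves by at most $Mt$, so the second term changes by at most $\delta t/2$, by the mean value theorem and the last inequality in \eqref{e.small}. Since the integrand is less than one,
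$$
|f'_{i,\lambda+t}(x_{\lambda+t})|\le|f'_{i,\lambda}(x_\lambda)|-\delta t/2\le e^{-\delta t/2}\,|f'_{i,\lambda}(x_\lambda)|.
$$
Integrating in $\theta$ and using \eqref{e.ratio} at $\lambda$ and at $\lambda+t$ completes the step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Choose $N$ with $N\delta/2\ge1+2M/\gamma$. For a word $u$ of length $N$, let $[u]\subset\Omega$ be the set of sequences that begin with $u$. The finitely many compact sets $\Pi_\beta([u])$ cover $C_\beta$, so one of them, $A$, has $\dim_H A=\dim_H C_\beta$. Thus $\dim_H K+\dim_H A>1$. By Lemma~\ref{l.main}, the maps $h_\lambda=\Pi_\lambda\circ\Pi_\beta^{-1}|_A$ satisfy \eqref{e.shrink}, and Proposition~\ref{p.shrink} applies. Since $h_\lambda(A)\subset C_\lambda$, we obtain
$$
\int_J\frac{d\lambda}{\Leb(K+C_\lambda)}\le\int_J\frac{d\lambda}{\Leb(K+h_\lambda(A))}<\infty.
$$
Hence $\Leb(K+C_\lambda)>0$ for a.e.\ $\lambda\in J$.
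\end{proof}

\begin{thebibliography}{00}

\bibitem{ARW} A.\ Algom, F.\ Rodriguez Hertz, Z.\ Wang, Absolutely continuous convolutions and projections of fractal measures, preprint (arXiv:2609.36035).

\bibitem{DG} D.\ Damanik, A.\ Gorodetski, Sums of regular Cantor sets of large dimension and the Square Fibonacci Hamiltonian, arXiv:1601.01639.

\bibitem{DGS} D.\ Damanik, A.\ Gorodetski, B.\ Solomyak, Absolutely continuous convolutions of singular measures and an application to the square Fibonacci Hamiltonian, \textit{Duke Math.\ J.}\ \textbf{164} (2015), 1603--1640.

\bibitem{GN} A.\ Gorodetski, S.\ Northrup, On sums of nearly affine Cantor sets, \textit{Fund.\ Math.}\ \textbf{240} (2018), 205--219 (arXiv:1510.07008).

\bibitem{Ka} R.\ Kaufman, On Hausdorff dimension of projections, \textit{Mathematika} \textbf{15} (1968), 153--155.

\bibitem{LMS} J.\,E.\ L\'opez, C.\,G.\ Moreira, W.\,L.\ Silva, A generalization of Marstrand's theorem, preprint (arXiv:1412.4242).

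\bibitem{Mat90} P.\ Mattila, Orthogonal projections, Riesz capacities, and Minkowski content, \textit{Indiana Univ.\ Math.\ J.}\ \textbf{39} (1990), 185--198.

\bibitem{Mat95} P.\ Mattila, \textit{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, Cambridge, 1995.

\bibitem{MY} C.\,G.\ Moreira, J.-C.\ Yoccoz, Stable intersections of regular Cantor sets with large Hausdorff dimensions, \textit{Ann.\ of Math.}\ \textbf{154} (2001), 45--96.

\bibitem{PaTa} J.\ Palis, F.\ Takens, \textit{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press, 1993.

\bibitem{PeSo} Y.\ Peres, B.\ Solomyak, Self-similar measures and intersections of Cantor sets, \textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{350} (1998), 4065--4087.

\bibitem{So97} B.\ Solomyak, On the measure of arithmetic sums of Cantor sets, \textit{Indag.\ Math.\ (N.S.)} \textbf{8} (1997), 133--141.

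\end{thebibliography}

\end{document}
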